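# Short proofs of the Kummer–Shamovich theorems on real fibered morphisms and Ulrich sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kummer and Shamovich proved that a finite flat morphism onto a smooth real variety is real fibered exactly when some sheaf on its source carries a nonzero positive semidefinite form. We prove this with a companion matrix and the spectral theorem, without orderings, real spectra or flatness. The same computation shows that real fibered morphisms are unramified at smooth real points. We also prove their correspondence between positive Ulrich sheaves and definite determinantal representations without free resolutions or Chow forms.

## 1. Statements and previous work

A *variety* is a reduced separated scheme of finite type over $\mathbb R$ or $\mathbb C$. A finite surjective morphism $f:X\to Y$ of $\mathbb R$-varieties is *real fibered* if every complex point of $X$ lying over a real point of $Y$ is real.

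A *form* on a coherent sheaf $\mathcal F$ on $X$ is a symmetric $\mathcal O_Y$-bilinear map $b:f_*\mathcal F\times f_*\mathcal F\to\mathcal O_Y$ such that
$$b(am,m')=b(m,am')\qquad\text{for all local sections } a \text{ of } f_*\mathcal O_X .$$
This is the same as a symmetric $f^!\mathcal O_Y$-valued form $\varphi$ in the sense of [KS]. Indeed, on a chart $\operatorname{Spec}B\to\operatorname{Spec}A$ the sheaf $f^!\mathcal O_Y$ is by definition $\operatorname{Hom}_A(B,A)$, and $\varphi(m,m')(a)=b(am,m')$.

The sheaf $\mathcal F$ is *$f$-nonnegative* if it has a nonzero form that is positive semidefinite at every point of $Y(\mathbb R)$. The main theorem is the following.

**Theorem A** ([KS, Theorem 5.11]). *Let $f:X\to Y$ be a finite surjective morphism of irreducible $\mathbb R$-varieties, with $Y$ smooth. Then $f$ is real fibered if and only if there is an $f$-nonnegative coherent sheaf with support $X$.*

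In [KS], $f$ is assumed finite and flat, which implies that it is surjective. We also reprove the other principal theorems of that paper.

**Theorem B** ([KS, Theorem 2.19]). *Let $f:X\to Y$ be real fibered. Let $p\in X(\mathbb R)$ and $q=f(p)$ be smooth points with $\dim_pX=\dim_qY$. Then $d_pf$ is an isomorphism.*

The equality of dimensions is tacit in [KS] and is clearly necessary. The terms in the next statement are recalled in Section 4.

**Theorem C** ([KS, Theorems 4.7 and 5.7, Corollary 4.9]). *Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $X\subset\mathbb P^d_{\mathbb K}$ be a closed subvariety of dimension $k$.*

*(a) $X$ has an Ulrich sheaf of degree $n$ if and only if it has an admissible determinantal representation of size $n$ over $\mathbb K$.*

*(b) Let $\mathbb K=\mathbb R$, and let $\pi:X\to\mathbb P^k$ be the projection from a real $(d-k-1)$-plane $E$ disjoint from $X$. Then $X$ has an Ulrich sheaf with a nondegenerate, positive definite form relative to $\pi$ if and only if it has a real symmetric admissible representation that is definite at $E$.*

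### Previous proofs

To my knowledge, the simplest known proofs are the original ones. Later papers such as [HK], [KLM] and [AKP] quote the results of [KS] that they need.

- **Theorem A** is deduced in [KS] from a criterion that counts extensions of orderings of function fields. The proof uses the signature theorems for trace forms, the density of real points in the real spectrum, the Artin–Lang theorem, generic freeness and real closures. According to [KS, Remark 2.15], the ordering criterion is proved without flatness in Kummer's thesis, so I do not claim that extra generality as new. Nonnegativity of the trace without flatness is also in [HK, Proposition 6.7].
- **Theorem B** is reduced in [KS] to curves by a fiber product, and then to smooth curves by normalization and the ordering criterion. The curve case uses the Baer–Krull theorem and real going-up. A Laurent series argument for smooth curves is indicated in [KS, Remark 2.18].
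- **Theorem C** uses the Eisenbud–Schreyer product of the differentials of a linear resolution, and Koszul complexes. It also uses results from [SV] and from Kummer's thesis on Chow forms and joint kernels.

### What is new

The contribution is the proofs, and none of them invokes a result of [KS] or [SV].

For Theorems A and B we treat one regular function on $X$ at a time. Its values on a fiber are the eigenvalues of a companion matrix. This removes all the real algebra from Theorem A. It also gives an inequality, (2) below, which proves Theorem B directly in every dimension. For Theorem C we compute the kernel of one explicit matrix, and this gives both parts at once.

Several ingredients are borrowed. Trace forms and Hankel matrices as tests for real roots go back to Hermite and Sylvester; see [NPT] for a version with parameters. Bounding one root by the sum of the squares of all roots is the idea behind the multiplicity lemma for hyperbolic polynomials [AKLM, 3.7]. Formula (6) and its symmetry appear in [KS, Example 3.6], where the formula comes from a Koszul complex. The matrices (7) and the count of eigenspaces come from [SV, §2].

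## 2. Proof of Theorem A

We use two textbook facts about an integral extension of domains $A\subset B$.

- If $A$ is integrally closed, the minimal polynomial of any $a\in B$ over the fraction field of $A$ has coefficients in $A$ [AM, Proposition 5.15].
- Every homomorphism $A\to\mathbb C$ extends to $B$. This is lying over [AM, Theorem 5.10 and Chapter 5, Exercise 2].

### The companion matrix

Let $U=\operatorname{Spec}A$ be a nonempty affine open subset of $Y$, and write $f^{-1}(U)=\operatorname{Spec}B$. Then $A\subset B$ is a finite extension of domains, with fraction fields $K\subset L$. The ring $A$ is integrally closed because $Y$ is smooth.

Let $a\in B$ have minimal polynomial $P\in A[t]$, of degree $r$. Since $P$ is monic, $A[a]=A[t]/(P)$ is free over $A$ with basis $1,a,\dots,a^{r-1}$. Let $C_a$ be the matrix of multiplication by $a$ in this basis. Its characteristic polynomial is $P$.

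A point $y\in U(\mathbb C)$ is a homomorphism $A\to\mathbb C$. Its extensions to $A[a]$ correspond to the roots of $P(y,t)$, and each of them extends further to $B$. Hence
$$\{\text{eigenvalues of }C_a(y)\}=\{a(x):x\in X(\mathbb C),\ f(x)=y\}.\tag{1}$$

### If $f$ is real fibered, then $\mathcal O_X$ is $f$-nonnegative

Write $\operatorname{Tr}=\operatorname{Tr}_{L/K}$. For $a\in B$ and $j\ge1$ we have
$$\operatorname{Tr}(a^j)=[L:K(a)]\operatorname{tr}(C_a^j)\in A.$$
So $b(a,a')=\operatorname{Tr}(aa')$ defines a form on $\mathcal O_X$. It is nonzero because $b(1,1)=[L:K]$.

At a real point $y$, all eigenvalues of $C_a(y)$ are real by (1), and $\operatorname{tr}(C_a(y)^2)$ is the sum of their squares. Therefore
$$\operatorname{Tr}(a^2)(y)\ \ge\ a(x)^2\ \ge\ 0\qquad\text{whenever } f(x)=y\in U(\mathbb R).\tag{2}$$
Thus $b$ is positive semidefinite at every real point.

### If some $\mathcal F$ is $f$-nonnegative, then $f$ is real fibered

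Let $b$ be the given form, and let $U$ be any chart as above. Since $Y$ is integral, $b$ is nonzero over $U$. Since $b$ is symmetric, there is a section $m$ of $f_*\mathcal F$ over $U$ with $b(m,m)\neq0$. The $A$-linear map
$$\lambda:B\to A,\qquad\lambda(u)=b(um,m),$$
satisfies $\lambda(1)\ne0$, and $\lambda(u^2)=b(um,um)\ge0$ on $U(\mathbb R)$.

Fix $a\in B$, and let $H$ be the Gram matrix of $(u,v)\mapsto\lambda(uv)$ on $A[a]$. Both
$$H=\big(\lambda(a^{i+j})\big)_{0\le i,j<r}\qquad\text{and}\qquad HC_a=\big(\lambda(a^{i+j+1})\big)_{0\le i,j<r}$$
are symmetric, and $H$ is positive semidefinite on $U(\mathbb R)$.

Moreover, $\det H\neq0$ in $A$. To see this, extend $\lambda$ linearly over $K$. Every nonzero $u$ in the field $K(a)$ satisfies $\lambda(u\cdot u^{-1})\ne0$, so the pairing is nondegenerate.

At a real point $y$ with $\det H(y)\ne0$, the matrix $H(y)$ is an inner product for which $C_a(y)$ is self-adjoint. So $C_a(y)$ has real eigenvalues. Such points are dense in the manifold $U(\mathbb R)$, because a nonzero element of the domain $A$ has a nonzero Taylor series at every smooth point. By continuity of eigenvalues, $C_a(y)$ has real eigenvalues for every $y\in U(\mathbb R)$.

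Now let $x\in X(\mathbb C)$ lie over $U(\mathbb R)$. By (1), $a(x)$ is real for every $a\in B$. Hence $x$ is a real point. ∎

## 3. Proof of Theorem B

Replace $Y$ by a smooth irreducible affine neighborhood of $q$. Replace $X$ by the irreducible component through $p$ of the preimage of this neighborhood. The new map is finite, and it is surjective because its image is closed and of full dimension. It is therefore real fibered, and (1) and (2) apply with $X=\operatorname{Spec}B$.

Suppose that $0\ne v\in\ker d_pf$. Choose $z\in B$ with $z(p)=0$ and $d_pz(v)=1$. Choose $h\in B$ equal to $1$ at $p$ and to $0$ at the other points of the finite set $f^{-1}(q)$. Then $a=hz$ vanishes on $f^{-1}(q)$, and $d_pa(v)=1$.

The function $s=\operatorname{Tr}(a^2)$ vanishes at $q$ by (1), and it is nonnegative on $Y(\mathbb R)$ by (2). Hence $s(y)=O(|y|^2)$ in real local coordinates centered at $q$.

Take a smooth arc $x(t)$ in $X(\mathbb R)$ with $x(0)=p$ and $x'(0)=v$. Then $f(x(t))=O(t^2)$, and (2) gives
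$$t^2+O(t^3)=a(x(t))^2\le s\big(f(x(t))\big)=O(t^4).$$
This is impossible. So $d_pf$ is injective, and hence bijective. ∎

## 4. Proof of Theorem C

Put $c=d-k$. If $c=0$, then $X=\mathbb P^d$, and the sheaf $\mathcal O^n$ and the identity matrix satisfy all the conditions. We therefore assume $c\ge1$.

### Definitions

A coherent $\mathcal O_X$-module $\mathcal F$ with support $X$ is *Ulrich of degree $n$* if $\pi_*\mathcal F\cong\mathcal O_{\mathbb P^k}^n$ for one, equivalently every, finite linear projection $\pi:X\to\mathbb P^k$. This is one of the standard equivalent definitions [ES, Proposition 2.1], and it is also used in [KS].

By wedging with $c$ vectors, we regard a tensor $\gamma\in\bigwedge^{k+1}\mathbb K^{d+1}\otimes\operatorname{Mat}_n(\mathbb K)$ as an alternating $c$-linear map from $\mathbb K^{d+1}$ to $n\times n$ matrices. For $0\ne p\in\mathbb C^{d+1}$, the kernel of $\gamma\wedge p$ is
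$$N(p)=\{u\in\mathbb C^n:\gamma(v_1,\dots,v_{c-1},p)\,u=0\text{ for all }v_1,\dots,v_{c-1}\}.$$

Following [SV], $\gamma$ is a *determinantal representation* of $X$ if some value of $\gamma$ is invertible and
$$X(\mathbb C)=\{[p]:N(p)\ne0\}.$$
Remark 2 discusses the invertibility condition.

Let $X_j$ be the $k$-dimensional components of $X_{\mathbb C}$, and let $n_j$ be the generic dimension of $N(p)$ on $X_j$. Put $\deg\gamma=\sum_j n_j\deg X_j$. The representation is:

- *admissible* if $\deg\gamma=n$;
- *symmetric* if all its values are symmetric matrices;
- *definite at $E$* if its value on a basis of $E$ is a definite matrix.

### Sheaves as matrices

Let $E$ be a $(c-1)$-plane disjoint from $X$, with basis $e=(e_1,\dots,e_c)$. Choose coordinates $(x,y)=(x_1,\dots,x_c,y_0,\dots,y_k)$ with $E=\{y=0\}$ and $x_i(e_j)=\delta_{ij}$. The projection from $E$ is $\pi(x,y)=y$.

Consider a coherent $\mathcal O_X$-module $\mathcal F$ with an isomorphism $\pi_*\mathcal F\cong\mathcal O^n$. Then $\bigoplus_{j\ge0}H^0(\mathcal F(j))=\mathbb K[y]^n$, whose elements we write as rows. Each $x_i$ acts by right multiplication with a matrix $M_i(y)$ of linear forms. These matrices satisfy
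$$M_iM_j=M_jM_i,\qquad g(M_1(y),\dots,M_c(y),y)=0\quad\text{for all }g\in I(X).\tag{3}$$
Conversely, matrices of linear forms satisfying (3) make $\mathbb K[y]^n$ a graded module over $\mathbb K[x,y]/I(X)$, and so define such a sheaf.

Put
$$T_i(x,y)=x_iI-M_i(y),\qquad J(p)=\bigcap_i\ker T_i(p).$$
The fiber of $\mathcal F$ at $[p]$ is the quotient of $\mathbb C^n$ by the span of the rows of all the $T_i(p)$. Its dual is $J(p)$, so
$$\operatorname{Supp}\mathcal F=\{[p]:J(p)\neq0\}.\tag{4}$$

A form on $\mathcal F$ is a constant symmetric bilinear form on $\mathcal O^n$ for which all the $M_i$ are self-adjoint. Over $\mathbb R$, it follows that $\mathcal F$ has a positive definite form exactly when the $M_i$ are symmetric in some basis. Such a form is automatically nondegenerate, since its matrix is constant and invertible.

Finally, for $\eta\in\mathbb C^{k+1}$, let $Z_\eta$ be the fiber $y=\eta$ of the affine cone over $X_{\mathbb C}$. We are in characteristic zero, so for general $\eta$ this fiber is reduced. It consists of $\deg X_j$ general points of the cone over each $X_j$. Thus, whenever $X(\mathbb C)=\{[p]:N(p)\ne0\}$,
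$$\deg\gamma=\sum_{p\in Z_\eta}\dim N(p)\qquad\text{for general }\eta.\tag{5}$$

### From a sheaf to a representation

Let $\mathcal F$ be Ulrich of degree $n$, and define
$$\gamma(v_1,\dots,v_c)=\sum_{\sigma\in S_c}\operatorname{sgn}(\sigma)\,T_{\sigma(1)}(v_1)\cdots T_{\sigma(c)}(v_c).\tag{6}$$
For each $v$, the matrices $T_i(v)$ commute. So the terms cancel in pairs when two adjacent arguments agree, and $\gamma$ is alternating. Since $T_i(e_j)=\delta_{ij}I$, we have $\gamma(e)=I$ and
$$T_i(v)=\gamma(e_1,\dots,e_{i-1},v,e_{i+1},\dots,e_c).\tag{7}$$

Formula (6) gives $J(p)\subset N(p)$, and (7) gives $N(p)\subset J(p)$. By (4), $\gamma$ is a determinantal representation of $X$.

For general $\eta$, the matrices $M_i(\eta)$ make $\mathbb C^n$ a module over the coordinate ring of $Z_\eta$, which is a product of copies of $\mathbb C$. Hence $\mathbb C^n=\bigoplus_{p\in Z_\eta}J(p)$. By (5), $\gamma$ is admissible.

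In case (b), choose the basis so that the $M_i$ are symmetric. Let $\rho$ be the permutation reversing $1,\dots,c$. Transposing (6) gives
$$\gamma(v_1,\dots,v_c)^{\mathsf T}=\operatorname{sgn}(\rho)\,\gamma(v_c,\dots,v_1)=\gamma(v_1,\dots,v_c).$$
So $\gamma$ is symmetric, and it is definite at $E$ because $\gamma(e)=I$.

### From a representation to a sheaf

Let $\gamma$ be admissible. We first arrange that $\gamma(e)=I$.

- In case (a), the polynomial $\det\gamma$ is nonzero. Choose $e$ over $\mathbb K$ with $\gamma(e)$ invertible, let $E$ be its span, and replace $\gamma$ by $\gamma(e)^{-1}\gamma$.
- In case (b), let $e$ be a basis of the given $E$, and replace $\gamma$ by a suitable $\pm Q^{\mathsf T}\gamma Q$ with $Q\in\mathrm{GL}_n(\mathbb R)$.

Both changes preserve admissibility, and the second preserves symmetry.

Now define $T_i$ by (7). Then $T_i(e_j)=\delta_{ij}I$, so $T_i=x_iI-M_i(y)$ for some matrices $M_i$ of linear forms. Again (7) gives $N(p)\subset J(p)$. In particular $E$ is disjoint from $X$, since $J(p)=0$ on $E$.

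For $p=(\xi,\eta)$, the matrix $M_i(\eta)$ acts on $N(p)$ as the scalar $\xi_i$. Thus the spaces $N(p)$, for $p\in Z_\eta$, lie in distinct joint eigenspaces and are independent. For general $\eta$ their dimensions add up to $n$ by (5), so
$$\mathbb C^n=\bigoplus_{p\in Z_\eta}N(p).\tag{8}$$

The identities (3), evaluated at $\eta$, hold on each summand of (8). So they hold for general $\eta$, and therefore identically. We obtain an $\mathcal O_X$-module $\mathcal F$ with $\pi_*\mathcal F\cong\mathcal O^n$.

By (4), its support is all of $X$, because $0\ne N(p)\subset J(p)$ for $[p]\in X(\mathbb C)$. So $\mathcal F$ is Ulrich of degree $n$. In case (b), the $M_i$ are symmetric by (7), so $\mathcal F$ has a nondegenerate positive definite form. ∎

## 5. Two remarks

Neither remark is needed for the proofs above.

**Remark 1 (the correspondence is bijective).** Section 4 also gives [KS, Proposition 4.11]: isomorphism classes of Ulrich sheaves correspond bijectively to admissible representations modulo $\gamma\mapsto P\gamma Q$, with $P,Q$ invertible.

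Let $\gamma$ be admissible with $\gamma(e)=I$. Let $\delta$ be an alternating map of the same size with $N_\delta(p)\supset N_\gamma(p)$ for all $p$. We claim that $\varepsilon=\delta-\delta(e)\gamma$ is zero.

We use induction on the number of arguments outside $E$, starting from $\varepsilon(e)=0$. For $u\in N_\gamma(\xi,\eta)$ we have
$$\varepsilon(\dots,(0,\eta))\,u=-\varepsilon(\dots,(\xi,0))\,u,$$
and the right side vanishes by induction. For general $\eta$ these vectors $u$ span $\mathbb C^n$ by (8). The claim follows by linearity.

For the representation (6), the space $N(p)\subset H^0(\mathcal F)_{\mathbb C}^*$ is the dual of the fiber of $\mathcal F$ at $[p]$, which does not depend on $E$. By the claim, the class of (6) depends only on $\mathcal F$. The claim also shows that every admissible $\gamma$ with $\gamma(e)=I$ is recovered from its sheaf by (6). Finally, (7) recovers the $M_i$ from the class of $\gamma$ up to simultaneous conjugation, and hence recovers $\mathcal F$.

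**Remark 2 (the definition of admissibility).** The requirement that some value of $\gamma$ be invertible is part of the definition in [SV]. The paper [KS] adopts that notion and uses the requirement in its Lemma 4.6, but does not repeat it in Definitions 4.2 and 4.3. Theorem C(a) is false without it, as the following example shows.

The Segre variety $\mathbb P^2\times\mathbb P^2\subset\mathbb P^8$ has degree six. So a general five-dimensional subspace $V\subset\mathbb C^3\otimes\mathbb C^3$ contains exactly six rank-one tensors up to scale. Its inclusion is a $3\times5$ matrix of alternating 2-forms on $\mathbb C^3$, with $N(p)=V\cap(p\otimes\mathbb C^3)$. After pulling back to $\mathbb C^4$, the space $N(p)$ is nonzero exactly on six concurrent lines in $\mathbb P^3$, and it is generically one-dimensional on each.

Take the block sum with the $3\times1$ matrix $(z_1\wedge z_2,\ z_1\wedge z_3,\ z_2\wedge z_3)^{\mathsf T}$, where the linear forms $z_i$ cut out a point off these lines. The result has size six and degree six. Its locus consists of six lines and an isolated point. No Ulrich sheaf has this support, since the isolated point would give torsion in $\pi_*\mathcal F$.
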